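# String attractors and multidimensional words

Claude

*Autonomous unpublished manuscript*

**Abstract.** A string attractor of a word indexed by $\mathbb Z^d$ is a set of positions met by an occurrence of every rectangular factor. Béaur, Gheeraert and Hellouin de Menibus determined the words with a finite string attractor for $d=1$ and raised the problem in higher dimension. We solve it for aperiodic words in every dimension. Such a word has a finite string attractor exactly when it is a letter-to-letter image of a product, along a partition of the coordinates, of characteristic codings of circle rotations.

## 1 Introduction

String attractors were introduced by Kempa and Prezza [KP] as a common framework for dictionary compressors. For infinite words, having a finite attractor is a very strong constraint. Béaur, Gheeraert and Hellouin de Menibus [BGH] proved that a bi-infinite word has one if and only if it is eventually periodic or is, up to shift, the image of a characteristic Sturmian word by an acyclic substitution. They proposed to study the same notion on $\mathbb Z^d$, as a way to approach multidimensional words of low complexity.

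Their proof uses Coven's classification of the words of complexity $n+O(1)$, together with Sturmian desubstitution. In the plane, a finite attractor bounds the number of $m\times n$ factors by $(m+c)(n+c)$. This lies above the threshold $mn$ of Nivat's conjecture, so the results of [CK, KS, KM] do not apply. Known classifications assume more. Cassaigne [Ca] treats the exact complexity $mn+1$, and Berthé and Vuillon [BV] treat uniformly recurrent words of complexity $mn+n$. Barbieri and Labbé [BL] characterise multidimensional Sturmian words among indistinguishable asymptotic pairs satisfying a flip condition, and their work provides examples of finite attractors.

We obtain a characterisation in all dimensions. A word is *aperiodic* if no word in its orbit closure has a non-zero period. A *characteristic rotation word* codes an orbit of a free $\mathbb Z^e$-action by rotations on finitely many circles, using half-open arcs whose endpoints lie on that same orbit (Definition 2).

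**Theorem (Main result – Theorem 21).** *An aperiodic word $x\in\mathcal A^{\mathbb Z^d}$ has a finite string attractor if and only if there are a partition $\{1,\dots,d\}=I_1\sqcup\dots\sqcup I_r$, characteristic rotation words $u_s$ on $\mathbb Z^{I_s}$ and a map $F$ such that*
$$x(p)=F\big(u_1(p_{I_1}),\dots,u_r(p_{I_r})\big)\qquad\text{for all }p\in\mathbb Z^d.$$

Three comments are in order. First, nothing is assumed about recurrence, the alphabet, or the existence of an asymptotic pair. Second, the theorem describes words and not only languages: an aperiodic minimal shift space contains at most $2^d$ orbits of words with a finite string attractor. Third, it is suggested in [BGH] that string attractors and pattern attractors may single out the same words only in dimension one. This is correct, and among aperiodic words the products account for the whole difference. The analogues of eventually periodic words are not classified here (see Section 5).

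Section 2 contains the definitions and the easy implication, and Section 3 gathers the tools. In Section 4, we show that an aperiodic word with a finite attractor either splits as a product or is irreducible. In the irreducible case we construct an asymptotic pair, rule out Toeplitz behaviour, recover the circle, and finally locate the word on it.

## 2 Preliminaries

### 2.1 Words, shift spaces and local rules

A *word* is a map $x\colon\mathbb Z^d\to\mathcal A$, with $\mathcal A$ finite. The shifts are $(S^px)(q)=x(p+q)$. A *box* is a product of finite integer intervals, and a *factor* is a restriction to a box, up to translation. We write $|p|$ for the maximum norm, $Q_n=\{p:|p|\le n\}$ in any dimension, and $[p,q]$ for the smallest box containing $p$ and $q$. For a shift space $X$ and a finite set $E$, the number of restrictions to $E$ of words of $X$ is $P_X(E)$.

A *period* of $x$ is a vector $v$ with $S^vx=x$. A shift space is *aperiodic* if none of its words has a non-zero period. We use the following standard facts about a minimal shift space.

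- All its words have the same periods.
- If one of its words $y$ agrees with $S^vy$ on arbitrarily large cubes, then $v$ is a period.
- It carries an invariant probability measure, which is positive on non-empty open sets.

A *local image* of $x$ is a word $p\mapsto f(S^px)$, where $f$ depends on finitely many positions.

For non-empty $I\subseteq\{1,\dots,d\}$, we view $\mathbb Z^I$ as a subgroup of $\mathbb Z^d$. Let $B$ be a box in the other coordinates. The restrictions of the words of $X$ to $\mathbb Z^I\times B$ form a shift space on $\mathbb Z^I$ over the alphabet $\mathcal A^B$, called a *slab* of $X$.

### 2.2 String attractors

**Definition 1.** A set $\Gamma\subseteq\mathbb Z^d$ is a *string attractor* of $x$ if every factor of $x$ has an occurrence meeting $\Gamma$. It is a *pattern attractor* if the same holds for the restrictions of $x$ to all non-empty finite sets.

For finite two-dimensional words, this notion of string attractor appears in [RSU].

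**Definition 2 (Characteristic rotation word).** Let $K=(\mathbb R/\mathbb Z)\times G$ with $G$ a finite abelian group, and let $\theta\colon\mathbb Z^d\to K$ be an injective homomorphism with dense image. Let $\kappa\colon K\to\mathcal A$ be right-continuous, with a finite non-empty set of discontinuities contained in $\theta(\mathbb Z^d)$. Then $\kappa\circ\theta$ is a *characteristic rotation word*.

Such a word is aperiodic. Indeed, a non-zero period $v$ in its orbit closure would make the finite set of discontinuities invariant under $\theta(v)$, which has infinite order.

**Example 3.** Take $G$ trivial, $\theta(p)=p\cdot\alpha$ with $\alpha\in(0,1)^d$ totally irrational, and $\kappa(\zeta)=\sum_i(\lfloor\zeta+\alpha_i\rfloor-\lfloor\zeta\rfloor)$. This gives the lower characteristic Sturmian configurations of [BL]. A different kind of example in the main theorem is $x(i,j)=(u(i),u'(j))$, with $u,u'$ one-dimensional characteristic Sturmian words.

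**Proposition 4.** *A characteristic rotation word has a finite pattern attractor. Every word of the form given in the main theorem has a finite string attractor.*

*Proof.* Choose a finite $\Gamma$ such that $\theta(\Gamma)$ contains the discontinuities of $\kappa$ and meets every circle of $K$. The pattern of shape $E$ at position $p$ is $(\kappa(\zeta+\theta(s)))_{s\in E}$, where $\zeta=\theta(p)$. Move $\zeta$ in the negative direction until, for the first time, some $\zeta+\theta(s)$ equals $\theta(\gamma)$ with $\gamma\in\Gamma$. By right-continuity the pattern does not change. It therefore occurs at $\gamma-s$, and this occurrence contains $\gamma$.

For the second claim, take the product of attractors of the $u_s$. ∎

## 3 String attractors toolbox

### 3.1 Markers

Suppose that $Q_k$ is a string attractor of $x$, and let $X$ be the orbit closure of $x$. For every $y\in X$ and every box $B$, there is $p\in B+Q_k$ such that $y=S^{-p}x$ on $B$. We call $p$ a *marker* of $y$ on $B$. The existence of markers also forces their uniqueness away from the boundary of $B$.

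**Lemma 5.** *With this notation:*

1. *$P_X(B)\le\#(B+Q_k)$ for every box $B$.*
2. *If a function on $X$ depends only on the positions in a box $B$, then each of its values is taken at some $S^bx$ with $b\in-B+Q_k$.*
3. *If $S^{-p}x=S^{-q}x$ on $[p,q]+Q_k$, then $p-q$ is a period of $x$.*

*In particular, if $x$ has no non-zero period, then $P_X(W)=n^d+O(n^{d-1})$ for cubes $W$ of side $n$.*

*Proof.* The first two claims restate the existence of markers. For the third, apply the second to the truth value of $y(-p)=y(-q)$, which depends on the box $[-p,-q]$. This equality holds at $S^bx$ for all $b\in[p,q]+Q_k$, so it holds on $X$. If $x$ has no non-zero period, the positions $p$ with $p+Q_k\subseteq W$ thus give distinct factors $S^{-p}x|_W$. ∎

If $\pi$ is a local rule depending on $Q_\rho$, then $Q_{k+\rho}$ is a string attractor of $\pi(x)$.

### 3.2 Slabs

To argue by induction on the dimension, we need a more stable property.

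**Definition 6.** A shift space $Y$ is *covered* if there are $k$ and finitely many words $x_1,\dots,x_s$, not necessarily in $Y$, such that every factor of $Y$ has an occurrence meeting $Q_k$ in some $x_i$.

A covered shift space satisfies $P_Y(B)\le C\,\#B$ for all boxes $B$. Its subshifts and local images are covered. So are its slabs, using the restrictions of the $x_i$ to the finitely many translates of the slab that meet $Q_k$.

**Lemma 7.** *Let $Y$ be covered.*

1. *$Y$ contains finitely many minimal shift spaces.*
2. *If $Y$ is minimal, then each slab of $Y$ is a finite union of minimal shift spaces.*
3. *If $Y$ is minimal and $a\in\mathbb Z^d$, then $\{y\in Y:y=S^ay\text{ on }\mathbb Z^I\}$ is clopen. A word of $Y$ belongs to it as soon as the equality holds on some large enough cube of $\mathbb Z^I$.*

*Proof.* (1) Let $Y'\subseteq Y$ be minimal. For each $n\geq k$, some $x_i$ displays a factor of $Y'$ on a cube of side $2n+1$ meeting $Q_k$. This cube contains $\prod_j\varepsilon_j\{k,\dots,n\}$ for some signs $\varepsilon_j$. One pair $(i,\varepsilon)$ works for infinitely many $n$. All factors of $x_i$ in the corresponding orthant then belong to $Y'$, so this pair determines $Y'$.

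(2) Choose $y$ in a minimal set for the action of $\mathbb Z^I$ on $Y$. The restrictions of all the $S^py$ lie in minimal subshifts of the slab, and they are dense in it. By (1), the union of these minimal subshifts is closed.

(3) The condition defines a closed invariant subset of a slab, which is clopen by (2). By compactness, it is equivalent to the equality on some cube centred at $0$. By invariance, this cube may be translated. ∎

### 3.3 Annihilators

Let $Y$ be minimal, and let $M$ be the algebra of locally constant functions $Y\to\mathbb Q$. It is a module over $R=\mathbb Q[t_1^{\pm1},\dots,t_d^{\pm1}]$, with $t^pf=f\circ S^p$. The functions depending only on a finite set $E$ form a subspace $M_E$ of dimension $P_Y(E)$. Viewing the letters as integers, we put $f_0(y)=y(0)$.

A *period* of $f\in M$ is a vector $v$ with $t^vf=f$. Let $N\subseteq M$ consist of the functions whose group of periods has finite index. We say that $Y$ is *irreducible* if every function of $M$ with a non-zero period lies in $N$. For $d=1$ this always holds.

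**Theorem 8 (Kari and Szabados [KS]).** *If an integer-valued word over a finite alphabet is annihilated by a non-zero Laurent polynomial, then it is annihilated by a product $\prod_i(t^{v_i}-1)$ with all $v_i\neq0$.*

**Lemma 9.** *If $Y$ is irreducible, then $N$ is the torsion submodule of $M$. If $Y$ is also aperiodic, then the functions $t^pf_0$ are linearly independent modulo $N$.*

*Proof.* The elements of $N$ are torsion. By Theorem 8, it suffices to show that $(t^v-1)f\in N$ with $v\ne0$ implies $f\in N$. Choose $m\ge1$ such that $mv$ is a period of $(t^v-1)f$. Then $mv$ is a period of $(t^{mv}-1)f$, so $l\mapsto f(S^{lmv}y)$ is a bounded arithmetic progression for every $y$. Hence $mv$ is a period of $f$, and $f\in N$. If $Y$ is aperiodic, then $f_0\notin N$, which gives the last claim. ∎

## 4 Finite string attractors

### 4.1 The product case

Let $(I,J)$ be a partition of the coordinates into two non-empty sets. A shift space $Y$ *splits along* $(I,J)$ if the number of distinct words $y(\cdot,j)$, $j\in\mathbb Z^J$, is bounded for $y\in Y$. For $y\in Y$, put
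$$w_I(i)=y(i,\cdot),\qquad w_J(j)=y(\cdot,j).$$
A matrix over a finite alphabet with finitely many distinct columns has finitely many distinct rows. So $w_I$ and $w_J$ are words over finite alphabets, and $y(i,j)=F(w_I(i),w_J(j))$ for some map $F$.

**Lemma 10.** *Let $Y$ be minimal, aperiodic and covered, and suppose that it splits along $(I,J)$. Let $y\in Y$.*

1. *The words $w_I$ and $w_J$ are uniformly recurrent and aperiodic.*
2. *There are uniformly recurrent aperiodic words $\tilde w_I,\tilde w_J$ such that $(i,j)\mapsto(\tilde w_I(i),\tilde w_J(j))$ is a local image of $y$.*
3. *If $y$ has a finite string attractor, then so do $w_I$ and $w_J$.*

*Proof.* (1) Up to renaming letters, $w_I$ is the restriction of $y$ to a thick enough slab. It is uniformly recurrent by Lemma 7(2), and its periods are periods of $y$. The same holds for $w_J$.

(2) Choose $r$ such that every translate of $Q_r$ in $w_I$ contains all the letters. Let $\tilde w_I(i)$ be the partition of $Q_{r+1}$ according to the letters of $S^iw_I$. By Lemma 7(3) applied to $\mathbb Z^J$, the word $(i,j)\mapsto\tilde w_I(i)$ is a local image of $y$.

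Suppose that $v$ is a period of $\tilde w_I$. On each cube $i+Q_{r+1}$ we have $S^vw_I=\sigma_i\circ w_I$ for a permutation $\sigma_i$ of the letters. Neighbouring cubes share a translate of $Q_r$, so $\sigma_i$ does not depend on $i$. A positive multiple of $v$ is then a period of $w_I$, and $v=0$. The construction of $\tilde w_J$ is symmetric.

(3) Let $Q_k$ be an attractor of $y$, and let the local rule in (2) depend on $Q_\rho$. The word $\tilde w=\tilde w_I$ has the attractor $Q_h$, where $h=k+\rho$. We claim that there are arbitrarily large $n$ such that
$$S^{-p}\tilde w=\tilde w\text{ on }Q_n\ \text{ and }\ |p|\le n+h\quad\Longrightarrow\quad p=0.\tag{1}$$

For large $m$, let $\Pi$ be the set of $p\in Q_{3m}$ with $S^{-p}\tilde w=\tilde w$ on $Q_m$. If $v\neq0$ is a difference of two elements of $\Pi$, then $\tilde w(q)=\tilde w(q-v)$ whenever $q,q-v\in Q_m$. Lemma 5(3) gives $|v|>m-h$, so $\#\Pi$ is bounded independently of $m$. We can thus choose $n$ between $m$ and $2m$ such that no $p\in\Pi$ satisfies $n-h<|p|\le n+h$. A vector $p$ as in (1) belongs to $\Pi$, so $|p|\le n-h$, and $p=0$ by Lemma 5(3). This proves the claim.

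Fix such an $n$, large enough that distinct words $y(\cdot,j)$ differ on $Q_n$. Given a box $B\subseteq\mathbb Z^J$ and $g\in\mathbb Z^J$, let $(p,q)$ be a marker of $S^{(0,g)}y$ on $Q_{n+\rho}\times(B+Q_\rho)$. By (1), $p=0$. Hence $S^gw_J=S^{-q}w_J$ on $B$, with $q\in B+Q_h$. So $Q_h$ is an attractor of $w_J$. The case of $w_I$ is symmetric. ∎

**Proposition 11.** *Let $Y$ be a minimal, aperiodic and covered shift space on $\mathbb Z^d$.*

1. *$Y$ is irreducible or splits along some partition.*
2. *$P_Y(Q_n)\ge cn^d$ for some $c>0$ and all $n$.*

*Proof.* We use induction on $d$. If $Y$ is irreducible, (2) follows from Lemma 9. This covers $d=1$. If $Y$ splits, (2) follows from Lemma 10(2) and the induction hypothesis, as the orbit closures of $\tilde w_I$ and $\tilde w_J$ are covered.

It remains to prove that $Y$ splits when some $f\in M$ has a group of periods $H$ that is non-zero and of infinite index. Let $U$ be the local image of $Y$ defined by $f$. Call a set $J$ of coordinates a *base* if $\mathbb Z^J\cap H=0$ and $\mathbb Z^J+H$ has finite index. Bases exist and satisfy $0<\#J<d$. For $y\in Y$ and $p\in\mathbb Z^d$, define $y_p\colon H\to\mathcal A$ by $y_p(h)=y(p+h)$.

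*Claim. For every base $J$, the size of $\{y_{p+j}:j\in\mathbb Z^J\}$ is bounded uniformly in $y$ and $p$.*

Choose $r$ such that $\Sigma=\mathbb Z^J\times Q_r$ satisfies $\Sigma+H=\mathbb Z^d$, and put $\Sigma_n=Q_n\times Q_r\subseteq\Sigma$. The slab of $U$ on $\Sigma$ is covered and aperiodic. The induction hypothesis, applied to one of its minimal subshifts, gives $P_U(\Sigma_n)\ge cn^{\#J}$. These factors are images of the factors of $Y$ on a bounded enlargement of $\Sigma_n$, of which there are $O(n^{\#J})$. So some factor of $U$ on $\Sigma_n$ has at most $C$ preimages, with $C$ independent of $n$.

If $y\in Y$ produces this factor, then so does $S^hy$ for all $h\in H$. These words therefore have at most $C$ restrictions to $\Sigma_n$. Passing to a limit, we find $y\in Y$ such that the words $S^hy$, $h\in H$, have at most $C$ restrictions to $\Sigma$. There are then at most $(\#\mathcal A)^C$ functions $y_s$ with $s\in\Sigma$. As $\Sigma+H=\mathbb Z^d$, the claimed bound holds for this $y$ and all $p$. This property is closed and shift-invariant, so it holds on $Y$. The claim is proved.

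Fix a base $J$ and a coordinate $i\notin J$. Write $me_i=a+h$ with $m\ge1$, $a\in\mathbb Z^J$ and $h\in H\setminus\{0\}$. We show that $a=0$.

Otherwise $a_j\ne0$ for some $j$, and $(J\setminus\{j\})\cup\{i\}$ is also a base. Fix $y\in Y$ and a cube $Q$. By the claim, the tuples $(y_{b+la})_{b\in Q}$ and $(y_{b+lme_i})_{b\in Q}$ take finitely many values as $l$ ranges over $\mathbb Z$. The second tuple is the first one shifted by $lh$. Choosing $l\ne l'$ at which both tuples coincide, we see that all the $y_{b+la}$, $b\in Q$, have period $(l-l')h$.

Up to shift there are only finitely many functions $y_p$. Those with a non-zero period in $\mathbb Zh$ thus have a common such period $v$, independent of $Q$. So $y=S^vy$ on $Q+la$. Since $Q$ is arbitrary, $v$ is a period of $y$, a contradiction.

Let $I$ be the complement of $J$. We have shown that $H$ contains a subgroup of finite index of $\mathbb Z^I$. Applying the claim to representatives of its cosets shows that $Y$ splits along $(I,J)$. ∎

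**Corollary 12.** *If $x$ has a finite string attractor and its orbit closure contains an aperiodic minimal shift space $Y$, then $x\in Y$.*

*Proof.* The word $x$ has no non-zero period. If $x\notin Y$, then some $x|_{Q_r}$ is not a factor of $Y$. The factors $S^{-p}x|_{Q_n}$ with $|p|\le n-r-k$ are distinct by Lemma 5(3), and they do not occur in $Y$. Lemma 5(1) leaves $P_Y(Q_n)=O(n^{d-1})$, contradicting Proposition 11(2). ∎

### 4.2 The irreducible case

Throughout this section, $x$ has the string attractor $Q_k$, and its orbit closure $X$ is minimal, aperiodic and irreducible. We fix an invariant probability measure on $X$. Our goal is to show that $x$ is a characteristic rotation word.

#### The module of local functions

**Lemma 13.**

1. *For cubes $W$ of side $n$, $\dim(N\cap M_W)=O(n^{d-1})$.*
2. *There is an $R$-linear map $\varphi\colon M\to R$ with kernel $N$ such that every $R$-linear map $M\to R$ has the form $r\varphi$ with $r\in R$.*

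*Proof.* We have $\dim M_W\le(n+2k)^d$. By Lemma 9, $M_W$ contains $n^d$ translates of $f_0$ that are independent modulo $N$. This proves (1). It also shows that $M$ has rank one, since two $R$-independent functions would give $\dim M_W\ge2n^d-O(n^{d-1})$. So there is an $R$-linear map $\varphi$ from $M$ to the fraction field of $R$, with kernel $N$ and $\varphi(f_0)=1$.

We bound its denominators. For non-zero $b\in R$, let $\omega_j(b)$ be the difference between the largest and smallest exponents of $t_j$ in $b$, and put $\omega=\sum_j\omega_j$. These quantities are additive under products, and $\omega$ vanishes only on units.

Let $\varphi(f)=a/b$ in lowest terms. After a translation, $f$ depends on $\{0,\dots,m\}^d$. Put $W=\{0,\dots,n-1\}^d$. The space $\varphi(M_W)$ contains the polynomials supported in $W$. It also contains the fractions $sa/b$ with $s$ supported in $\{0,\dots,n-m-1\}^d$, and such a fraction lies in $R$ exactly when $b$ divides $s$. Hence, for large $n$,
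$$n^d+(n-m)^d-\prod_j\big(n-m-\omega_j(b)\big)\le(n+2k)^d.$$
Comparing the coefficients of $n^{d-1}$ gives $\omega(b)\le2dk$.

Take $f$ with $\omega(b)$ maximal. If $\varphi(f')$ has denominator $b'$, then $\varphi(f+\lambda f')$ has denominator $\operatorname{lcm}(b,b')$ for all but finitely many $\lambda\in\mathbb Q$. So $b'$ divides $b$. We may therefore rescale $\varphi$ so that its values lie in $R$ and have greatest common divisor $1$. Any $R$-linear map $M\to R$ equals $r\varphi$ for a fraction $r$. The denominator of $r$ divides all the values of $\varphi$, so $r\in R$. ∎

A *phase* is a continuous map $\chi\colon X\to\mathbb Z^d/L$, where $L$ has finite index, such that $\chi(S^py)=\chi(y)+p$. Its level sets, called *classes*, have equal measure. We write $1_c$ for the indicator of $\chi^{-1}(c)$. Any finite subset of $N$ factors through a phase for which $L$ is its group of common periods.

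**Lemma 14.** *There is a constant $C$ such that, for every phase, $1_cf_0\in N$ for all but at most $C$ classes $c$.*

*Proof.* For $s\in R$ and $e\in\mathbb Z^d/L$, let $[s]_e$ be the sum of the terms of $s$ with exponent in $e$. Call $s$ *homogeneous* if $s=[s]_e$ for some $e$. Since $t^p1_c=1_{c-p}$, the maps
$$\varphi_e(f)=\sum_c[\varphi(1_cf)]_{e-c}$$
are $R$-linear. Their sum is $\varphi$, so some $\varphi_e$ equals $r\varphi$ with $r\in R\setminus\{0\}$.

Then $r$ is a greatest common divisor of the homogeneous polynomials $\varphi_e(1_cf)$, over $\mathbb Q$ and hence over $\mathbb C$. For a character $\xi$ of $\mathbb Z^d/L$, the automorphism $t^p\mapsto\xi(p)t^p$ multiplies each of these polynomials by a constant. It thus multiplies $r$ by a unit, which is a constant because the support is unchanged. So $r$ is homogeneous.

It follows that, for a fixed coset $e'$, each $\varphi(1_cf_0)$ is supported in $e'-c$. These polynomials have disjoint supports and sum to $\varphi(f_0)$. We can take for $C$ the number of terms of $\varphi(f_0)$. ∎

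**Corollary 15.**

1. *For each $j$, the space $N_j$ of functions in $M$ with period $e_j$ has finite dimension.*
2. *If $N$ has infinite dimension, then its elements have no common non-zero period.*

*Proof.* (1) We have $N_j\subseteq N$. If $N_j$ has infinite dimension, there are phases with $e_j\in L$ and arbitrarily many classes. For $y$ in a class with $1_cf_0\in N$, the restriction of $y$ to $\mathbb Ze_j$ is periodic. By Lemma 14, the set of $y$ for which it is not periodic has measure zero. This set is open by Lemma 7(2), hence empty. The slab on $\mathbb Ze_j$ is then a finite union of periodic orbits, contradicting the aperiodicity of $X$.

(2) Let $v$ be a common period. Then $t^vf_0=f_0$ on every class with $1_cf_0\in N$. As above, the open set where $t^vf_0\neq f_0$ has measure zero, so it is empty and $v=0$. ∎

#### An asymptotic pair

**Proposition 16.** *There are distinct words $z,z'\in X$ that differ in finitely many positions.*

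*Proof.* For $d=1$, the main theorem of [BGH] shows that $x$ is a shifted image of a characteristic Sturmian word by an acyclic substitution. The images of the upper and lower characteristic words form the required pair. Now let $d\ge2$.

We start with a standard coding argument (see [BoL]). Suppose that no two distinct words of $X$ agree on $\{p_1<0\}$. By compactness, the letter at $0$ is determined by the letters in $Q_r\cap\{p_1<0\}$ for some $r$. By iteration, a cube of side $n$ is determined by a box with one side equal to $r$ and the others $O(n)$. It then carries $O(n^{d-1})$ factors, contradicting Lemma 5. So two distinct words $z,z'\in X$ agree on $\{p_1<0\}$.

*Claim. If $z$ and $z'$ agree on a half-space $\{p_j<m\}$, then they differ on finitely many lines parallel to $e_j$.*

The slab on $\mathbb Ze_j$ has at most linear complexity. Hence only finitely many of its left-infinite words have two right extensions. On each line where $z$ and $z'$ differ, the half-line preceding the first difference carries one of these words.

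Let $L$ be the group of common periods of $N_j$. It has finite index by Corollary 15(1). If the claim fails, there are two first differences $p\ne p'$, preceded by the same left-infinite word, with $v=p'-p\in L$. By Lemma 7(3), $S^pz$ belongs to the clopen set
$$C=\{y\in X:y=S^vy\text{ on }\mathbb Ze_j\}.$$
The indicator $1_C$ lies in $N_j$, so it has period $v$. By the definition of $C$, the function $1_Cf_0$ also has period $v$, and it lies in $N$ by irreducibility.

The line of $z$ through $p$ is therefore periodic. The corresponding line of $z'$ shares a half-line with it, so by Lemma 7(2) it lies in the same periodic orbit. The two lines are then equal, a contradiction. The claim is proved.

By the claim for $j=1$, the words $z,z'$ agree on some half-space $\{p_2<m\}$. The claim for $j=2$ then shows that they differ in finitely many positions. ∎

Let $\Delta$ be the set of positions where $z$ and $z'$ differ. We may assume that $0\in\Delta$. Define
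$$\psi(f)=\sum_{a\in\mathbb Z^d}\big(f(S^az)-f(S^az')\big)\,t^{-a}.\tag{2}$$
This is a generating function for the occurrences gained and lost between $z$ and $z'$, which are the quantities compared in [BL]. It is a non-zero $R$-linear map $M\to R$, so **its kernel is $N$** by Lemma 13(2).

#### Excluding Toeplitz behaviour

**Proposition 17.** *The space $N$ has finite dimension. Consequently, $P_X(E)\le\#\Delta\,\#E+\dim N$ for every finite set $E$.*

*Proof.* The second claim follows from the first, as the elements of $\psi(M_E)$ are supported in $E-\Delta$.

Suppose that $N$ has infinite dimension. By Corollary 15(2), there is a phase $\chi$ with $L\cap\Delta=\{0\}$. We have $\chi(z)=\chi(z')$ because $\psi$ vanishes on $N$. The indicator $f$ of
$$\{y:y(0)=z(0),\ \chi(y)=\chi(z)\}$$
therefore satisfies $\psi(f)=1$. Say that $f$ depends on $Q_r$.

Let $W$ be a cube of large side $n$. Form a graph whose vertices are the factors of $X$ on $W$, with one edge between $S^az|_W$ and $S^az'|_W$ for each $a$ such that these differ. There are at most $n^d+O(n^{d-1})$ edges. The functions that are constant on the connected components form the space $N\cap M_W$. By Lemma 13(1), there are $O(n^{d-1})$ components.

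Call a vertex *deep* if it equals $S^{-p}x|_W$ with $p+Q_{k+2r}\subseteq W$. By Lemma 5(3), there are $n^d-O(n^{d-1})$ deep vertices.

*No edge joins two deep vertices.* Otherwise $S^{-p}x=S^az$ and $S^{-q}x=S^az'$ on $W$, for distinct $p,q$ as above. By Lemma 5(2), every value of $g=t^{-p}f-t^{-q}f$ is taken at some $S^bx$ with $b\in[p,q]+Q_{k+r}$. Since $b+Q_r\subseteq W$, this value is
$$f(S^{a+b}z)-f(S^{a+b}z')\ge0.$$
The integral of $g$ is zero, so $g=0$. This contradicts $\psi(g)=t^{-p}-t^{-q}$.

The degrees of the deep vertices thus sum to at most $n^d+O(n^{d-1})$, and only $O(n^{d-1})$ of these vertices are isolated. So all but $O(n^{d-1})$ of them have degree one. Choose such a vertex $S^{-p}x|_W$ with $p+Q_{\lfloor n/4\rfloor}\subseteq W$, and let $U\subseteq X$ be its cylinder. Then $\psi(1_U)$ has exactly one term.

Let $v\ne0$ be a shortest vector such that $U$ meets $U'=S^{-v}U$, and put $\ell=|v|$. We have $S^{v-p}x=S^{-p}x$ on $W\cap(W-v)$. By Lemma 5(3), $\ell+k>\lfloor n/4\rfloor$, so $\ell\ge n/5$ for large $n$.

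The sets $U$ and $U'$ are distinct because $1_U\notin N$, and they have the same measure. Hence $U\cap U'$, $U\setminus U'$ and $U'\setminus U$ are all non-empty. The images of their three indicators under $\psi$ involve only two monomials in total. Some non-zero combination $h$ of these indicators therefore lies in $N$.

Consider the $\ell^d$ functions $t^bh$ with $b\in\{0,\dots,\ell-1\}^d$. The sets $S^{-b}U$ are pairwise disjoint by the choice of $v$, and so are the sets $S^{-b}U'$. Each point thus lies in the support of at most two of these non-zero functions, so they span a space of dimension at least $\ell^d/2$. They all lie in $N$ and depend on a single cube of side $7\ell$. For large $n$, this contradicts Lemma 13(1). ∎

#### Recovering the circle

A shift space whose complexity $P_X(E)$ is bounded by a polynomial in $\#E$ is null, and hence tame [KL]. The structure theorem for tame systems applies to it in the following form.

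**Theorem 18 (Huang [Hu], Kerr and Li [KL], Glasner [Gl, Theorem 5.1]).** *Let $X$ be a minimal tame shift space on $\mathbb Z^d$. There are a compact metrisable abelian group $K$, a homomorphism $\theta\colon\mathbb Z^d\to K$ with dense image and a continuous surjection $\pi\colon X\to K$ such that $\pi(S^py)=\pi(y)+\theta(p)$. Moreover, the set $K_0$ of points with a single preimage is a dense $G_\delta$.*

We normalise $\pi$ so that $\pi(x)=0$. The map $\theta$ is injective, since a vector of its kernel fixes the words above $K_0$.

Let $D\subseteq K$ be the set of points whose preimages do not all have the same letter at $0$. It is closed and nowhere dense. The letter at $0$ defines a locally constant map $\kappa\colon K\setminus D\to\mathcal A$. As $\pi^{-1}(K_0)$ is dense in $X$, the restriction of $\kappa$ to $K_0$ takes at least two values near each point of $D$. Also $D\ne\emptyset$, as otherwise $\kappa$ would be invariant under an open subgroup and $x$ would be periodic.

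For $d=1$, an analysis of linear pattern complexity similar to the first two steps below appears in [LPS].

**Proposition 19.** *The set $D$ is finite and contained in one coset of $\theta(\mathbb Z^d)$, and $K\cong(\mathbb R/\mathbb Z)\times G$ for a finite abelian group $G$.*

*Proof.* *The set $D$ is finite.* Let $b_1,\dots,b_r\in D$ be distinct, with disjoint closed neighbourhoods $V_j$. The compact sets $\pi^{-1}(V_j)$ are distinguished by their restrictions to some finite set $E_0$. We choose inductively vectors $p_i$ and points $\zeta_{ij}\in V_j\cap K_0$ such that
$$\kappa(\zeta_{ij}+\theta(p_i))\ne\kappa(\zeta_{ij}),\qquad\kappa(\zeta_{ij}+\theta(p_l))=\kappa(\zeta_{ij})\quad\text{for }l>i.$$
At step $i$, take $\theta(p_i)$ close enough to $0$ for the points already chosen, and such that $b_j+\theta(p_i)\notin D$ for all $j$. Then take $\zeta_{ij}$ very close to $b_j$, with $\kappa(\zeta_{ij})\ne\kappa(b_j+\theta(p_i))$.

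The words above the points $\zeta_{ij}$, $i\le s$, give $rs$ distinct patterns on $E_0\cup\{0,p_1,\dots,p_s\}$. Letting $s$ grow in Proposition 17, we get $r\le\#\Delta$.

*The group $K$.* Locally constant functions on $K$ lift to elements of $N$, so $K$ has finitely many connected components. As $K$ is infinite, there is a continuous homomorphism $\beta\colon\mathbb R\to K$ with $\beta(1)\ne0$. Choose $\zeta$ with $\zeta,\zeta+\beta(1)\in K_0$. The words above these two points differ, so after translating $\zeta$ we have $\kappa(\zeta)\ne\kappa(\zeta+\beta(1))$.

For all $\zeta'$ near $\zeta$, the path $\zeta'+\beta([0,1])$ must then meet $D$. So finitely many translates of $\beta([0,1])$ cover an open set, and $\beta([0,1])$ has non-empty interior. The subgroup $\beta(\mathbb R)$ is therefore open, hence compact, and it is a circle. Being divisible, it is a direct factor of $K$.

It follows that the preimages of $\zeta\in K$ are the one-sided limits $\zeta^+$ and $\zeta^-$, where $\zeta^\pm(p)=\kappa(\zeta+\theta(p)\pm0)$. They differ exactly on the finite set $\{p:\zeta+\theta(p)\in D\}$.

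*One coset.* For $b\in D$, let $\psi_b$ be the map (2) for the pair $(b^+,b^-)$. Given $b,b'\in D$, Lemma 13(2) yields $s\psi_b=s'\psi_{b'}$ with non-zero $s,s'\in R$. The constant coefficient of $s\psi_b(f)$ is a non-trivial linear combination of values of $f$ at words above $b+\theta(\mathbb Z^d)$, and similarly for $b'$. Evaluations at distinct words are linearly independent, so the two cosets coincide. ∎

#### Locating the word

The shift space is now identified, but we still need to find $x$ in it. We compare markers on long boxes of fixed cross-section, at lengths where a new closest return of the rotation appears.

**Proposition 20.** *We have $D\subseteq\theta(\mathbb Z^d)$, and $x$ is a characteristic rotation word.*

*Proof.* Since $x=0^+$ or $x=0^-$, the second claim follows from the first, after reversing the orientation of the circle if necessary. By Proposition 19, it suffices to derive a contradiction from the assumption $D\cap\theta(\mathbb Z^d)=\emptyset$.

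Write positions as $p=(p_1,\bar p)$. Let $\|\cdot\|$ be the distance to $0$ in $K$, with distinct circles at distance $1$. Choose $c\in D$ such that $c^+$ and $c^-$ agree on $\{p_1<0\}$. Choose $0<\delta<1/4$ such that no other point of $D$ lies within $2\delta$ of $c$.

The points $-l\theta(e_1)$, $l\ge1$, approach $0$ from both sides. The map $\kappa$ jumps at $c$, whereas it is constant near each $\theta(s)$. Hence
$$\text{no shift of }x\text{ agrees with }c^+\text{ on }\{-le_1:l\ge1\}.\tag{3}$$

Fix a large multiple $n$ of $4$, and put $V_m=\{0,\dots,m\}\times Q_n$. The numbers
$$\delta_m=\min\{\|\theta(v)\|:v\ne0,\ |v_1|\le m,\ |\bar v|\le n/2\}$$
are positive and tend to $0$. Take a large $m$ with $\delta_{m+1}<\delta_m<\delta$. Let $\lambda$ realise $\delta_{m+1}$, with $\lambda_1=m+1$, and put $\eta=\theta(\lambda)$. For $b\in E=\{0,\dots,m\}\times Q_{n/4}$, define
$$y_b=S^{-b-\lambda}c^+.$$
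We estimate the number $\nu$ of distinct factors $y_b|_{V_m}$ in two ways. The constants $c_1$ and $C_1$ below do not depend on $m$ or $n$.

*Lower bound.* Let $b\ne b'$ in $E$, and suppose that $\epsilon=\theta(b-b')$ satisfies $\|\epsilon\|<\delta$. We view $\epsilon$ and $\eta$ as small real numbers, so that $|\epsilon|\ge\delta_m>|\eta|$. Exchanging $b$ and $b'$ if necessary, we may assume that $\epsilon$ and $\eta$ have the same sign. Then
$$y_b(b)=\kappa(c-\eta)\ne\kappa(c+\epsilon-\eta)=y_{b'}(b).$$
The positions $b$ giving any one factor thus have $\delta$-separated images in $K$, and their number is bounded. So $\nu\ge c_1mn^{d-1}$ with $c_1>0$.

*Upper bound.* Let $b\in E$ and $a=b+\lambda$, so that $m<a_1\le2m+1$ and $a\in V_{a_1}$. The words $S^{-a}c^+$ and $S^{-a}c^-$ agree on $V_{a_1-1}$ and differ at $a$. Their markers on $V_{a_1}$ are therefore distinct. By Lemma 5(3), one of these markers $p$ satisfies $p+Q_k\not\subseteq V_{a_1-1}$. In either case,
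$$y_b=S^{-p}x\quad\text{on }V_{a_1-1}\supseteq V_m.$$

Suppose that $p_1\ge a_1-k$. Then $a-p$ lies in a finite set depending only on $n$ and $k$, and $S^{a-p}x$ agrees with $c^+$ on $\{-le_1:1\le l\le m\}$. By (3), this is impossible for large $m$.

So $p\in V_{2m+1}+Q_k$ satisfies $p_1<k$ or $|\bar p|>n-k$. Since $p$ determines $y_b|_{V_m}$, we obtain $\nu\le C_1(n^{d-1}+mn^{d-2})$.

Letting $m$ tend to infinity, the two bounds give $c_1n\le C_1$. This is false for large $n$. ∎

### 4.3 Final characterisation

**Theorem 21.** *An aperiodic word $x\in\mathcal A^{\mathbb Z^d}$ has a finite string attractor if and only if*
$$x(p)=F\big(u_1(p_{I_1}),\dots,u_r(p_{I_r})\big)$$
*for a partition $I_1,\dots,I_r$ of the coordinates, characteristic rotation words $u_s$ on $\mathbb Z^{I_s}$ and a map $F$.*

*Proof.* Such words have a finite string attractor by Proposition 4. For the converse we use induction on $d$. By Corollary 12, the orbit closure $X$ of $x$ is minimal. If $X$ is irreducible, which is always the case for $d=1$, Proposition 20 gives the result with $r=1$. Otherwise $X$ splits by Proposition 11. By Lemma 10, $x(i,j)=F(w_I(i),w_J(j))$, where $w_I$ and $w_J$ are aperiodic and have finite string attractors. We apply the induction hypothesis to both. ∎

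By Corollary 12, the same conclusion holds as soon as the orbit closure of $x$ contains one aperiodic minimal shift space. For $d=1$, comparing with [BGH] shows that the characteristic rotation words are exactly the shifts of characteristic quasi-Sturmian words.

### 4.4 Shift spaces and pattern attractors

**Corollary 22.** *An aperiodic minimal shift space on $\mathbb Z^d$ contains at most $2^d$ orbits of words with a finite string attractor.*

*Proof.* Suppose that $X$ contains such a word $x$. If $X$ is irreducible, Proposition 20 applies to each word of $X$ with a finite attractor, after translating $\pi$. All these words are thus shifts of $c^+$ or $c^-$, for a fixed $c\in D$.

Otherwise $X$ splits. It then consists of the words $F(w,w')$, with $w$ and $w'$ in the orbit closures of $w_I$ and $w_J$. The map $F$ has distinct rows and distinct columns, so $w$ and $w'$ are, up to renaming letters, the two words associated with $F(w,w')$ in Section 4.1. Lemma 10(3) and induction give at most $2^{\#I}2^{\#J}$ orbits. ∎

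**Corollary 23.** *Let $x$ be aperiodic with a finite string attractor. It has a finite pattern attractor if and only if its orbit closure does not split. In particular, the two notions differ in every dimension $d\ge2$.*

*Proof.* If the orbit closure $X$ does not split, we apply Propositions 11, 20 and 4.

If it splits, let the local rule of Lemma 10(2) depend on $Q_\rho$, and put $E=\big(Q_n\cap(\mathbb Z^I\cup\mathbb Z^J)\big)+Q_\rho$. A pattern on $E$ determines a factor of $\tilde w_I$ and a factor of $\tilde w_J$ on cubes of radius $n$, and all such pairs occur. By Proposition 11(2), $P_X(E)\ge cn^d$, while $\#E=O(n^{d-1})$. A finite pattern attractor $\Gamma$ would give $P_X(E)\le\#\Gamma\,\#E$, a contradiction. ∎

## 5 Further work

The words that remain to be classified are those for which every minimal subshift of the orbit closure has a non-zero period. In dimension one they are the eventually periodic words. In higher dimension they do not reduce directly to lower-dimensional words with a finite attractor. For instance, let $\alpha$ be irrational and $x(i,j)=\lfloor i\alpha\rfloor+j\bmod2$. This word has a finite string attractor, since the proof of Proposition 4 does not use the injectivity of $\theta$. Its rows have complexity $2n$, so they have none.

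One may also require only the cubic factors to be captured, as Carfagna and Manzini do for finite matrices (see [RSU]). Our arguments rely on thin boxes. Does Theorem 21 remain true under this weaker assumption?
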